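# The Cayley plane and the Weierstrass addition formula: a short proof of McTague's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McTague proved that, away from 6, the kernel of the Witten genus on string bordism is the ideal of Cayley plane bundles. We give a short proof that treats all degrees and all primes $p>3$ at once. The three torus-fixed points of the Cayley plane show that, modulo Cayley plane bundles, the universal characteristic series of string bordism satisfies Weierstrass's formula $\sigma(x+y)\sigma(x-y)/\sigma(x)^2\sigma(y)^2=\wp(y)-\wp(x)$. The differential equation and the addition formula for $\wp$ then show that the quotient ring is generated by two elements $g_2,g_3$.

## Introduction

Put $\Lambda=\mathbb Z[1/6]$ and $R=\Omega^{\mathrm{String}}_*\otimes\Lambda$. A *Cayley plane bundle* is a smooth bundle over a closed manifold, with fibre $\mathbb{OP}^2=F_4/\mathrm{Spin}(9)$, whose structure group is a compact connected Lie group. Let $I\subset R$ be the $\Lambda$-span of the string manifolds that are total spaces of such bundles. It is an ideal.

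**Theorem** (McTague [M2, Theorem 1]). *The Witten genus $\phi\colon R\to\mathbb Q[E_4,E_6]$ has kernel $I$ and image $\Lambda[E_4,E_6]=\pi_*\mathrm{tmf}[1/6]$.*

Here $E_4,E_6$ are the Eisenstein series with constant term 1. Compactness of the structure group is implicit in [M2] and explicit in [M1]. It cannot be dropped [Li].

**Previous work.** The inclusion $I\subset\ker\phi$ was proved in the 1990s by Jung, Kreck–Singhof–Stolz, Dessai and Höhn. The rational form of the theorem is due to Jung and Dessai; see [De] and the history in [M2].

The only proof over $\Lambda$ known to me is McTague's. It starts from Hovey's Hopf ring presentation of $\pi_*M\mathrm{String}_{(p)}$ [Ho] and derives a criterion for generators in terms of characteristic numbers $s_n$ and $s_{n,n'}$. It then verifies this criterion for bundles over products of complete intersections. That requires a long analysis of binomial sums modulo $p^2$, using theorems of Kummer, Lucas, Granville, Wolstenholme and Morley, and a separate construction in the degrees $2(p^i+p^j)$.

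**What is new.** The proof below uses no Hopf rings, no presentation of $R$, no criterion for generators and no congruences between binomial coefficients. It has three steps.

1. The ring $R$ is generated by the coefficients of two power series $F$ and $U$ (Proposition 3).
2. There is an identity
$$\wp(y)-\wp(x)=(1-\psi)\,\frac{\sigma(x+y)\sigma(x-y)}{\sigma(x)^2\sigma(y)^2}$$
in which $\psi$ has coefficients in $I$ (Proposition 4).
3. Differentiating this identity expresses $F$ and $U$, modulo $I$, through two constants $g_2,g_3$ (Section 5).

It also shows that $\ker\phi$ is generated by the coefficients of the single series $\psi$.

The inclusion $\ker\phi\subset I$ is proved from textbook material: Bott periodicity, the bar spectral sequence, basic Hopf algebra theory, the classical structure of complex and oriented bordism, and the fixed point formula. The known reverse inclusion is recalled in Lemma 5.

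**Borrowed ideas.** The link between the Cayley plane and the three-term identity for $\sigma$ is Jung's, as reported in [M2]. Cutting down the base to cancel $p_1$ is a variant of the construction in [M2]. Step 1 is inspired by the cubical structures of Ando, Hopkins and Strickland [AHS], whose results also imply Lemma 1. We prove that lemma directly, in the style of [RW]. Turning fixed point formulas into differential equations is a standard method for rational genera [HBJ]. The point here is to do it over $\Lambda$.

**Notation.** Let $E=M\mathrm{String}[1/6]$, so that $R=E_*$, and let $K=R\otimes\mathbb Q$. Let $P=\mathbb{CP}^\infty$, with universal line bundle $L$ and $x=c_1(L)$. Its Cartesian power $P^n$ is the classifying space of the torus $T^n$.

## 1. A splitting principle

Let $B=BU\langle6\rangle$ be the 5-connected cover of $BU$. Call a map $P^n\to B$ *split* if its underlying stable bundle is an integer combination of line bundles.

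**Lemma 1.** *$H_*(B;\Lambda)$ is free, concentrated in even degrees, and spanned by the images of split maps.*

*Proof.* Since $B$ has finite type, it suffices to prove the last two assertions with coefficients in $\mathbb F_p$ for odd $p$. We use these coefficients.

Let $\xi$ be the universal bundle of rank zero on $BSU$. As $P\wedge BSU$ is 5-connected, the bundle $(L-1)\otimes\xi$ defines a map $\mu\colon P\wedge BSU\to B$. By Bott periodicity, its restriction to $S^2\wedge BSU$ is adjoint to an equivalence of H-spaces $BSU\simeq\Omega^2B$.

The algebra $H_*BSU$ is a Hopf subalgebra of $H_*BU$, so by Borel's structure theorem it is polynomial on classes $h_i$ of even degree. Apply the multiplicative bar spectral sequence twice.

* In $\mathrm{Tor}^{H_*\Omega^2B}(\mathbb F_p,\mathbb F_p)\Rightarrow H_*\Omega B$, the initial term is exterior on classes of filtration one, so the sequence collapses. Thus $H_*\Omega B$ is exterior on the suspensions of the $h_i$.
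* In $\mathrm{Ext}_{H_*\Omega B}(\mathbb F_p,\mathbb F_p)\Rightarrow H^*B$, the initial term is polynomial on classes of filtration one and even total degree, so the sequence collapses. Thus $H^*B$ is polynomial on even classes dual to the double suspensions of the $h_i$.

Products vanish on a suspension. Hence any class in $\widetilde H^*B$ that vanishes on $S^2\wedge BSU$ is decomposable.

Now regard $\mu$ as a map on $P\times BSU$. We claim that $\mu^*$ is injective on primitives. Otherwise, let $z\ne0$ be a primitive of least degree in its kernel. Then $z$ is a decomposable primitive, so $z=v^p$ for some $v$ [MM, Proposition 4.21]. Since $H^*(B\times B)$ and $H^*(P\times BSU)$ are polynomial rings, $v$ is primitive and $\mu^*v=0$. This contradicts minimality.

Dually, the image of $\mu_*$ generates $H_*B$ as an algebra under Whitney sum. By the usual splitting principle, $H_*BSU$ is spanned by the images of $H_*BT$ for the maximal tori $T\subset SU(m)$. The restriction of $\mu$ to $P\times BT$ is split, and external sums of split maps are split. ∎

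The next lemma is well known (see [Gi]). We include a proof.

**Lemma 2.** *$E$ is complex orientable and $R$ is torsion-free.*

*Proof.* The virtual bundle $L^3+3L-3L^2$ on $P$ has $c_1=0$ and $p_1=(9+3-12)x^2=0$. It is therefore string and has an $E$-Thom class. For $k=2,3$, the fibrewise power map $L\to L^k$ has degree $k$. So, after inverting 6, replacing a summand $L^k$ by $L$ does not change a Thom spectrum. We obtain an $E$-Thom class for $L+3L-3L=L$, that is, a complex orientation.

The resulting ring map $MU\to E$ makes $R$ a retract of $MU_*E$. Complexification and realification lift to maps $B\mathrm{String}\to B\to B\mathrm{String}$, whose composite is multiplication by 2 on homotopy groups. Hence $H_*E\cong H_*(B\mathrm{String};\Lambda)$ is a summand of $H_*(B;\Lambda)$, and so is free and even. The Atiyah–Hirzebruch spectral sequence for $MU_*E$ therefore collapses, and $MU_*E$ is torsion-free. ∎

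## 2. The universal sigma function

By Lemma 2 we may regard $R$ as a subring of $K$. For an odd series $f(x)=x+\cdots$ and a real bundle $\xi$ with Pontryagin roots $x_i^2$, write
$$\hat f(\xi)=\prod_i x_i/f(x_i).$$
Recall that $H^*(B\mathrm{String};\mathbb Q)$ is polynomial on the primitive classes $s_n=\sum x_i^{2n}$, $n\ge2$. In particular, $K_j=0$ unless $j\in\{0,8,12,16,\dots\}$.

Let $\mathrm{ch}\colon E^*(-)\to H^*(-;K)$ be the Chern–Dold character. It sends the string Thom class to the ordinary Thom class times a multiplicative characteristic class. The logarithm of that class is primitive, so it equals $\sum_{n\ge2}\gamma_ns_n$ with $\gamma_n\in K_{4n}$. The class is therefore $\hat\sigma^{-1}$, where
$$\sigma(x)=x\exp\Big(\sum_{n\ge2}\gamma_nx^{2n}\Big)\in K[[x]].$$
For a closed string manifold $M$, a map $g\colon M\to P^n$ and a class $a\in E^*(P^n)$, the Pontryagin–Thom construction gives the Riemann–Roch formula
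$$\langle a,[M,g]\rangle=\int_M\hat\sigma(TM)\,g^*\mathrm{ch}(a),\qquad\text{in particular}\qquad [M]=\int_M\hat\sigma(TM).\tag{1}$$

Choose a complex orientation of $E$, and let $t(x)=x+\cdots\in K[[x]]$ be its character. Give $x$ degree $-2$. Then $\sigma$ and $t$ are homogeneous of degree $-2$, and this forces $t$ to be odd. With $t_i=t(x_i)$, the character identifies $E^*(P^n)$ with
$$R[[t_1,\dots,t_n]]\subset K[[t_1,\dots,t_n]]=K[[x_1,\dots,x_n]].$$

**Convention.** *The coefficients of a series are always taken with respect to the $t_i$, not the $x_i$.* We write $x,y,z,w$ for $x_1,\dots,x_4$.

We use two elementary facts.

**(C)** *For each monomial $t^\alpha$ there are a closed string manifold $M$, a map $g\colon M\to P^n$ and an integer $k$ such that, for every $f\in K[[t_1,\dots,t_n]]$, the coefficient of $t^\alpha$ in $f$ is $6^{-k}\int_M\hat\sigma(TM)\,g^*f$.*

Indeed, $E_*(P^n)$ has a basis dual to the monomials [Ad, Part II]. Write the element dual to $t^\alpha$ as $6^{-k}[M,g]$, and use (1) and $K$-linearity.

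**(S)** *If $f$ is a power series with constant term 1, and $f^2$ or $f^{-2}$ has coefficients in a subring containing $1/2$, then so does $f$.*

This holds because the binomial series $(1+u)^{\pm1/2}$ are defined over $\mathbb Z[1/2]$.

Put $\rho=\sigma/t$, an even series with constant term 1, and define
$$F(t_1,t_2)=t(x+y),\qquad U(t_1,t_2)=\frac{\rho(x+y)\,\rho(x-y)}{\rho(x)^2\rho(y)^2}.$$
Both series have coefficients in $R$. The first is the formal group law of $E$. For the second, consider the complex virtual bundle $L_1L_2+L_1L_2^{-1}-2L_1-2L_2$ on $P^2$. It has even $c_1$ and $p_1=0$, so it is string. The ratio of its string Thom class to its complex Thom class lies in $E^0(P^2)$ and has character $U$.

## 3. Generators for string bordism

**Proposition 3.** *If a $\Lambda$-subalgebra $A\subset R$ contains the coefficients of $F$ and $U$, then $A=R$.*

*Proof.* **(a) The genus of $t$ takes values in $A$.** On complex bordism, the genus $N\mapsto\int_N\hat t(TN)$ classifies the formal group law with exponential $t$, which is $F$. By Quillen's theorem, $\Omega^U_*$ is generated by the coefficients of its formal group law [Ad, Part II]. Moreover $\Omega^U_*\otimes\Lambda\to\Omega^{SO}_*\otimes\Lambda$ is onto [St]. So $\int_N\hat t(TN)\in A$ for every closed oriented $N$.

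If $N\subset P^n$ is a product of complex projective spaces, it follows that
$$\int_N\hat t(TN)\,f\in A\qquad\text{for all }f\in A[[t_1,\dots,t_n]],\tag{2}$$
because multiplying the integrand by $t_i$ amounts to replacing the $i$th factor of $N$ by a hyperplane.

**(b) Split maps.** For a complex bundle $\xi$ with Chern roots $u_j$, put $\kappa(\xi)=\prod_j\rho(u_j)^{-1/2}$. This is a stable multiplicative class. We claim that $\kappa(\xi)\in A[[t_1,\dots,t_n]]$ for every split map $\xi\colon P^n\to B$.

Let $G$ be the multiplicative group of series in $K[[t_1,\dots,t_n]]$ with constant term 1, modulo those with coefficients in $A$. Write $G$ additively. By (S), it has no 2-torsion. For $u\in H^2(P^n;\mathbb Z)$, let $q(u)\in G$ be the class of $\rho(u)$. Then $q(0)=0$ and $q(-u)=q(u)$.

Each $t(u)$ has coefficients in $A$, because $F$ does and $t$ is odd. Hence so does $U(t(u),t(v))$. This is the parallelogram law
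$$q(u+v)+q(u-v)=2q(u)+2q(v).$$

As in the Jordan–von Neumann theorem, it follows that $\beta(u,v)=q(u+v)-q(u)-q(v)$ is biadditive. To see this, note that the law says $\beta(u,-v)=-\beta(u,v)$. The expression
$$\Delta=\beta(u+u',v)-\beta(u,v)-\beta(u',v)$$
is symmetric in $u,u',v$ and odd in $v$, hence odd in each variable. It is also unchanged when all three variables change sign, since $q$ is even. So $2\Delta=0$, and $\Delta=0$.

Also $\beta(u,u)=-\beta(u,-u)=2q(u)$. Thus $\beta$ defines a homomorphism
$$H^4(P^n;\mathbb Z)=\mathrm{Sym}^2H^2(P^n;\mathbb Z)\to G,\qquad u^2\mapsto2q(u).$$
Write $\xi=\sum m_j\ell_j$, where $\ell_j$ is a line bundle with first Chern class $u_j$. Since $\xi$ lifts to $B$, we have $\sum m_ju_j^2=c_1(\xi)^2-2c_2(\xi)=0$. Hence $2\sum m_jq(u_j)=0$. So $\kappa(\xi)^{-4}$, and therefore $\kappa(\xi)$, is trivial in $G$. This proves the claim.

**(c) Conclusion.** Define
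$$\Phi\colon\Omega^{SO}_*(B)\otimes\Lambda\to K,\qquad\Phi[N,\xi]=\int_N\hat t(TN)\,\kappa(\xi).$$
This map is linear over $\Omega^{SO}_*\otimes\Lambda$, acting on $K$ through the genus in (a). By Lemma 1 and the Atiyah–Hirzebruch spectral sequence, its source is generated as a module by restrictions of split maps to products of projective spaces. By (a), (b) and (2), the image of $\Phi$ lies in $A$.

If $M$ is string, then $TM\otimes\mathbb C$ lifts to $B$, and $\hat t(TM)\,\kappa(TM\otimes\mathbb C)=\hat\sigma(TM)$. So (1) gives $[M]=\Phi[M,TM\otimes\mathbb C]\in A$. ∎

## 4. The Cayley plane identity

Define $\wp=-(\log\sigma)''=x^{-2}+\cdots$ and
$$D(x,y)=\frac{\sigma(x+y)\,\sigma(x-y)}{\sigma(x)^2\sigma(y)^2}=U\cdot\frac{F(t_1,t_2)\,F(t_1,-t_2)}{t_1^2\,t_2^2}.\tag{3}$$
The second expression shows that $D$ has coefficients in $R$.

**Proposition 4.** *There is a series $\psi\in I[[t_1,t_2]]$, with zero constant term, such that*
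$$\wp(y)-\wp(x)=(1-\psi)\,D(x,y).\tag{4}$$

*Proof.* **The fixed points.** View $\mathbb{OP}^2$ as the space of idempotents of trace one among the Hermitian $3\times3$ octonionic matrices. The subgroup $\mathrm{Spin}(8)\subset F_4$ fixes the diagonal. It acts on the three off-diagonal entries by its vector and half-spin representations $V_1,V_2,V_3$ [Ba, §§3.4, 4.2].

The weights of these representations are $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, the latter separated by the parity of the signs. Substitute $(e_1,e_2,e_3,e_4)=(x+y,\,x-y,\,z+w,\,z-w)$. This defines a finite cover $T=T^4$ of the maximal torus, with weights
$$V_1:\ \pm x\pm y,\ \pm z\pm w;\qquad V_2:\ \pm y\pm z,\ \pm x\pm w;\qquad V_3:\ \pm z\pm x,\ \pm y\pm w.$$
The $T$-fixed points are the three diagonal idempotents. Their tangent spaces are $V_2\oplus V_3$, $V_3\oplus V_1$ and $V_1\oplus V_2$.

Write $\{x,y\}=\sigma(x+y)\sigma(x-y)$ and
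$$S_1=\{x,y\}\{z,w\},\qquad S_2=\{y,z\}\{x,w\},\qquad S_3=\{z,x\}\{y,w\}.$$
Let $\pi\colon ET\times_T\mathbb{OP}^2\to BT=P^4$ be the universal bundle, with vertical tangent bundle $T_\pi$. The fixed point formula [AB] gives
$$\pi_*\hat\sigma(T_\pi)=\frac{\epsilon_1}{S_2S_3}+\frac{\epsilon_2}{S_3S_1}+\frac{\epsilon_3}{S_1S_2}=\pm\frac{S_1+S_2+S_3}{S_1S_2S_3},\tag{5}$$
where the $\epsilon_i$ are orientation signs. To see that these signs agree, let $\bar S_i\neq0$ be the leading term of $S_i$. The fixed point formula for $\pi_*1=0$ gives $\sum\epsilon_i\bar S_i=0$, while
$$\sum\bar S_i=(x^2-y^2)(z^2-w^2)+(y^2-z^2)(x^2-w^2)+(z^2-x^2)(y^2-w^2)=0.$$
Unequal signs would force some $\bar S_i$ to vanish.

**String total spaces.** Let $W$ be the vector bundle on $P^4$ associated with $V_2\oplus V_3$. The first fixed point gives a section of $\pi$ along which $T_\pi-\pi^*W$ is trivial. Since $\mathbb{OP}^2$ is 7-connected, this section induces an isomorphism on cohomology in degrees at most 4. Therefore $T_\pi-\pi^*W$ is string.

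Let $M$ be a closed string manifold with a map $g\colon M\to P^4$. Let $N\subset M$ be the zero set of a transverse section of $g^*W$, and let $Z\to N$ be the Cayley plane bundle pulled back from $\pi$. Omitting pullbacks, we have stably
$$TZ=TM+(T_\pi-W).$$
So $Z$ is string and $[Z]\in I$. The submanifold $N$ is dual to the Euler class $e(W)$, and $e(W)\,\hat\sigma(W)^{-1}=\pm S_2S_3$. Hence (1) and (5) give
$$[Z]=\int_M\hat\sigma(TM)\;g^*\big(e(W)\,\hat\sigma(W)^{-1}\,\pi_*\hat\sigma(T_\pi)\big)=\pm\int_M\hat\sigma(TM)\,g^*\Psi,$$
where
$$\Psi=\frac{S_1+S_2+S_3}{S_1}.$$
By (5), $\Psi$ is a power series divisible by $S_2S_3$, so its constant term is zero. By (C), all its coefficients lie in $I$.

**Specialisation.** Put $w=0$ in $S_1+S_2+S_3=\Psi S_1$ and divide by $\sigma(x)^2\sigma(y)^2\sigma(z)^2$. This gives
$$D(x,y)+D(y,z)-D(x,z)=\Psi(x,y,z,0)\,D(x,y).$$
Since $\sigma(z)=z+O(z^5)$, Taylor expansion gives $D(x,z)=z^{-2}-\wp(x)+O(z^2)$. The poles in $z$ cancel, and setting $z=0$ yields (4) with $\psi=\Psi(x,y,0,0)$. ∎

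Formula (5) also explains the known half of the theorem. On string manifolds the Witten genus is $\phi(M)=\int_M\hat\sigma_\tau(TM)$, where $\sigma_\tau=x+O(x^5)$ is the Weierstrass sigma function of the lattice $2\pi i(\mathbb Z+\mathbb Z\tau)$ [HBJ]. String manifolds detect $H^*(B\mathrm{String};\mathbb Q)$, so comparison with (1) shows that
$$\phi(\sigma)=\sigma_\tau.\tag{6}$$

**Lemma 5** (known). $\phi(I)=0$.

*Proof.* By integration along the fibre, it suffices to show that $\pi_*\hat\sigma_\tau(T_\pi)$ vanishes on the classifying space of the structure group. This can be checked on a maximal torus, or on all circle subgroups.

For $F_4$ it follows from (5), because $S_1+S_2+S_3=0$ for $\sigma_\tau$. This is Weierstrass's three-term identity [WW, Chapter XX]. In particular $\phi(\mathbb{OP}^2)=0$, which settles circles acting trivially.

For other smooth actions we use Liu's vanishing theorem [Liu, §3]: *if a circle acts nontrivially on a closed connected spin manifold, and the equivariant class $p_1$ is pulled back from $BS^1$, then the equivariant Witten genus vanishes.* The condition on $p_1$ is automatic here, since $\mathbb{OP}^2$ is 7-connected. ∎

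## 5. Proof of the theorem

**A good coordinate.** By (4), the series $\wp(y)-\wp(x)$ has coefficients in $R$. The constant coefficient of $\wp(x)$ lies in $K_4=0$, so $\wp(x)$ itself has coefficients in $R$. By (S), $\wp^{-1/2}\in t+t^2R[[t]]$. This series is homogeneous of degree $-2$, so it is another complex orientation. Everything above holds for any orientation, and we now take $t=\wp^{-1/2}$. Then
$$X:=\wp(x)=t_1^{-2},\qquad Y:=\wp(y)=t_2^{-2},\qquad\wp(x+y)=F^{-2}.$$
Let $J\subset I$ be the ideal of $R$ generated by the coefficients of $\psi$.

For a subring or ideal $A$, write $\mathcal L(A)=A((t_1))((t_2))$. We compute in $\mathcal L(K)$, where $\partial_x=t'(x)\,\partial/\partial t_1$ and $\partial_y=t'(y)\,\partial/\partial t_2$. Since $t'(x)=(\partial F/\partial t_2)(t_1,0)$ has coefficients in $R$, these derivations preserve $\mathcal L(R)$ and its ideal $\mathcal L(J)$.

Taking logarithmic derivatives in the definition of $D$ gives
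$$(\partial_x^2-\partial_y^2)\log D=2(X-Y),\tag{7}$$
$$(\partial_x+\partial_y)^2\log D=2(X+Y)-4\wp(x+y).\tag{8}$$

**The differential equation.** By (4), $D$ and $Y-X$ are units of $\mathcal L(R)$ that are congruent modulo $\mathcal L(J)$. Replace $D$ by $Y-X$ in (7) and multiply by $(X-Y)^2$. With primes denoting derivatives in $x$ or $y$, we get
$$(X''+Y'')(X-Y)-X'^2+Y'^2\equiv2(X-Y)^3\pmod{\mathcal L(J)}.\tag{9}$$
The series $Y''$ and $Y'^2-YY''$ are even in $t_2$, so we can expand them in powers of $Y=t_2^{-2}$:
$$Y''=\sum_ka_kY^k,\qquad Y'^2-YY''=\sum_kb_kY^k,\qquad a_k\in R_{8-4k},\quad b_k\in R_{12-4k}.$$
Here $a_1\in R_4=0$. Comparing the coefficients of $Y^1$ and of $Y^0$ in (9) gives
$$X''\equiv6X^2+b_1,\qquad XX''-X'^2+a_0X+b_0\equiv2X^3.$$
Put $g_2=-a_0-b_1\in R_8$ and $g_3=-b_0\in R_{12}$. Eliminating $X''$, we obtain
$$X'^2\equiv4X^3-g_2X-g_3\pmod{\mathcal L(J)}.\tag{10}$$

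**Two generators suffice.** Let $A=\Lambda[g_2,g_3]+J$, a subring of $R$. Since $X=t_1^{-2}$, congruence (10) reads
$$t'(x)^2\equiv1-\tfrac14g_2t_1^4-\tfrac14g_3t_1^6.$$
By (S), $t'(x)$ has coefficients in $A$. So $\partial_x$ and $\partial_y$ preserve $\mathcal L(A)$.

The series $D=(Y-X)/(1-\psi)$ is a unit of $\mathcal L(A)$. Therefore (8) shows that $F^{-2}=\wp(x+y)$ lies in $\mathcal L(A)$. Now $F/t_1$ is a power series in $t_2$ with constant term 1. Applying (S) to it, with the subring $A((t_1))$, shows that $F$ has coefficients in $A$.

The series $F(t_1,\pm t_2)$ are then units of $\mathcal L(A)$, so (3) shows that $U$ has coefficients in $A$ too. Proposition 3 gives
$$R=\Lambda[g_2,g_3]+J.\tag{11}$$

**Conclusion.** By Lemma 5, $J\subset I\subset\ker\phi$. Apply $\phi$ to (10). By (6), the result is the differential equation of the classical $\wp$-function of the lattice $2\pi i(\mathbb Z+\mathbb Z\tau)$. Hence
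$$\phi(g_2)=E_4/12,\qquad\phi(g_3)=-E_6/216.$$
These forms are algebraically independent, so $\phi$ maps $\Lambda[g_2,g_3]$ isomorphically onto $\Lambda[E_4,E_6]$. By (11), the image of $\phi$ is $\Lambda[E_4,E_6]$, and
$$\ker\phi=J=I.\qquad∎$$

**Remark** (not used above). Expand (4) in $x$ and $y$, modulo products of the $\gamma_n$. The result is
$$\psi\equiv-2\sum_n\gamma_n\sum_{k=2}^{n-2}\left[\binom{2n}{2}-\binom{2n}{2k}\right]x^{2k}y^{2n-2k}.$$
These are the differences of binomial coefficients whose divisibility is analysed in [M2]. Keeping the whole identity (4), in the coordinate $\wp^{-1/2}$, makes that analysis unnecessary.
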